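# Global Thermalization in the Kinetic Theory of Interacting Luttinger Liquids

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the thermalization problem for the nonlinear phonon kinetic equation of a non-integrable Luttinger liquid, for initial states arbitrarily far from equilibrium. We work in the regime where the phonon dispersion exceeds the linewidth. There, three-phonon collisions are assisted by a soft counter-propagating phonon, and the self-consistent resonance denominator of earlier kinetic theories is replaced by a constant. We show that the out-scattering rate is then known exactly at all times, and that the dynamics is the gradient flow of a convex functional of the density structure function. The solution is global and unique, and the mean-square distance between two phonon distributions of equal energy never grows. The distribution converges to the Bose function, and we bound the deviation at all times with explicit constants. An exponential stage is followed by a $t^{-1/2}$ tail, whose exact amplitude depends only on the energy and on the infrared temperature of the initial state.

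## I. Introduction

Experiments with cold atoms can prepare a one-dimensional quantum fluid far from equilibrium, follow its relaxation, and resolve the damping of individual phonons [1–3]. The linear Luttinger liquid [4] describes the early part of this evolution. It conserves every phonon number, so the later part is a problem of phonon interactions.

For a linear dispersion, the cubic interaction of co-moving phonons is resonant and perturbation theory diverges. Andreev removed the divergence with a self-consistent linewidth [5]. Buchhold and Diehl extended this idea to a closed kinetic theory for non-equilibrium states [6,7]. They integrated their equations numerically for a weakly excited state and found exponential relaxation followed by a power law. The fitted exponent was $0.58$, compared with an estimate of $2/3$. Alilou *et al.* recently supported the value $2/3$ by numerics on linearized equations and by an energy-balance argument [8].

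The self-consistent closure has no small parameter. Moreover, for a strictly linear dispersion the resonant vertex is the band curvature of free fermions [9], which on its own leads to a generalized Gibbs state [10]. A controlled route to thermalization was identified by Lin, Matveev and Pustilnik [11]. Dispersion detunes the three-phonon process, and a soft phonon of the opposite branch supplies the missing energy. These authors solved the linearized Boltzmann equation exactly and found an exponential and an algebraic stage. Later work extended this picture to transport, weak quenches and Bose gases [12–15]. To our knowledge, neither kinetic theory has been solved analytically beyond the linear regime, and convergence to equilibrium has not been established for either. Mathematical studies of three-wave equations concern other kernels [16].

The purpose of this article is to give such a solution for the controlled theory. Its collision integral is that of Ref. [6] with a momentum-independent weight. With no assumption of smallness, smoothness or monotonicity on the initial distribution, we obtain:

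1. the exact out-scattering rate, Eq. (3.3), and a unique global solution;
2. a contraction law for the phonon densities, Eq. (4.5);
3. an explicit bound on the distance from equilibrium at all times, Eq. (5.1);
4. the exponential stage with a uniform error term, Eq. (5.2), and the algebraic tail with its exact amplitude, Eq. (5.3).

The key step is to write the full nonlinear collision integral in real space. It becomes a local fourth-order diffusion equation, and the positivity of the phonon densities makes the associated functional convex. Several ingredients have precedents. Linearized one-dimensional collision integrals have been mapped to differential operators before [11,17]. For classical waves, the second-order part of our equation is the Markovian random coupling model of Burgers turbulence [18]. Contraction of nonlinear diffusions in a negative Sobolev norm goes back to Brézis [19], and we use the momentum splitting of Nash and Schonbek [20].

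Our approach has three limitations. First, the kinetic equation is derived with the golden rule. All statements in Secs. III–V C are proved for that equation, and not for the Hamiltonian dynamics. Second, we prove nothing about the momentum-dependent weight of Ref. [6]. In particular, the smallest momenta, where Andreev's law applies, are outside our treatment. Third, the system must be homogeneous and non-integrable, and its long-wavelength modes must have a non-zero effective temperature.

The paper is organized as follows. Section II introduces the model and the kinetic equation. In Sec. III we determine the scattering rate and construct the solution. Section IV contains the real-space equation and the contraction law. In Sec. V we derive the relaxation laws.

## II. Model

### A. Phonon basis

We set $\hbar=1$ and measure temperatures in units of momentum, so that the Bose function is $n_{\rm B}(q,T)=(e^{|q|/T}-1)^{-1}$. The Hamiltonian consists of phonons with dispersion

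$$\omega_q=u|q|\,(1\pm\xi^2q^2) \tag{2.1}$$

and of local cubic and quartic interactions. The cubic vertex for co-moving phonons is $v_0\sqrt{pq(p+q)}$. The corresponding process misses the energy shell by $\delta\omega=3u\xi^2pq(p+q)$.

Setting $\delta\omega=0$ and resumming gives a linewidth $\sigma_q\sim v_0q^{3/2}(q+T)^{1/2}$ [5,6]. Let $q_*$ be the momentum at which $u\xi^2q^3=\sigma_q$. For $q\gg q_*$ the detuning exceeds this linewidth, and perturbation theory in the vertices is regular. We consider states whose typical momentum $T$ satisfies

$$q_*\ll T\ll 1/\xi . \tag{2.2}$$

This is the bosonic regime of the Luttinger liquid [14]. It is realized in weakly interacting Bose gases and in Wigner crystals.

### B. Collision integral

The leading real process converts a right-moving phonon $k$ into two right-moving phonons $p,q$, while a left-moving phonon with momentum $-s$ is emitted or absorbed. Energy and momentum conservation give $s\simeq\delta\omega/2u$, so that $s\ll p,q$ and $k\simeq p+q$.

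We take one input from Refs. [11,13]. On shell, the quartic vertex and the second-order terms in the cubic vertices add up to the amplitude $(\lambda/\ell)\sqrt{kpqs}$, where $\ell$ is the system length. The constant $\lambda$ is independent of the momenta and vanishes at integrable points. We assume $\lambda\neq0$.

Define the infrared temperatures of the two branches,

$$T_0=\lim_{q\downarrow0}q\,n_q,\qquad T_0'=\lim_{s\downarrow0}s\,n_{-s}. \tag{2.3}$$

For $T_0'\gg\xi^2T^3$ the soft phonon is classical, and $s\,n_{-s}\simeq T_0'$. Summing the golden rule over $s$ gives the net rate of $k\to p,q$,

$$\frac{\lambda^2T_0'}{2u\ell}\,kpq\,\big[n_k(1+n_p+n_q)-n_pn_q\big].$$

Anomalous densities enter with oscillating phases and average out. We now sum over the remaining momentum, counting each unordered pair once. With $\gamma=\lambda^2T_0'/(8\pi u)$ and $\tau=\gamma t$, we find for $q>0$

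$$\begin{aligned}\partial_\tau n_q={}&\int_0^q\!dp\;pq(q-p)\big[n_pn_{q-p}-n_q(1+n_p+n_{q-p})\big]\\&+2\int_0^\infty\!dp\;pq(p+q)\big[n_{p+q}(1+n_p+n_q)-n_pn_q\big].\end{aligned} \tag{2.4}$$

This is the nonlinear form of the equation of Ref. [11]. It is also the kinetic equation of Ref. [6], with the weight $v_0^2/[\pi(\sigma_p+\sigma_q+\sigma_{p+q})]$ replaced by $\gamma$. We will see that the limits (2.3) are constants of motion of Eq. (2.4) and of its left-moving counterpart. Hence $\gamma$ is fixed by the initial state, and the two branches can be treated separately.

We admit every measurable initial distribution of non-zero energy for which $T_0$ exists and

$$0\le q\,n_q(0)\le A\,(1+q)^{-8} \tag{2.5}$$

for some $A$. The unit of momentum is arbitrary. The final temperature $T$ is defined by

$$E=\int_0^\infty dq\;q\,n_q(0)=\frac{\pi^2T^2}{6}. \tag{2.6}$$

## III. Scattering Rates and Global Solution

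In this section we show that the out-scattering rate equals its final equilibrium value at all times. We then construct the solution and bound it uniformly in time.

### A. Exact out-scattering rate

Let $\varepsilon_q=q\,n_q$, extended to an even function of $q$. For even functions we define

$$(f*\tilde f)_q=\int_{-\infty}^\infty\! dp\,f_p\tilde f_{q-p},\qquad (Kf)_q=2\int_{|q|}^\infty\! dp\,(p-|q|)f_p . \tag{3.1}$$

The terms of Eq. (2.4) that multiply $-q\,n_q$ add up to

$$\frac{q^3}{6}+2\int_0^q(q-p)\varepsilon_p\,dp+2\int_0^\infty(p+q)\varepsilon_p\,dp-2\int_q^\infty(p-q)\varepsilon_p\,dp=\frac{q^3}{6}+4q\int_0^\infty\varepsilon_p\,dp .$$

The last integral is the energy. The remaining terms equal $q(\varepsilon*\varepsilon+K\varepsilon)_q$. The kinetic equation therefore reads

$$\partial_\tau\varepsilon_q=q^2g_q,\qquad g=G-\Lambda\varepsilon,\qquad G=\varepsilon*\varepsilon+K\varepsilon,\qquad \Lambda_q=4E+\frac{q^2}{6}. \tag{3.2}$$

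The out-scattering rate is

$$\Gamma_q=q^2\Lambda_q=\tfrac16\,q^2\,(q^2+4\pi^2T^2). \tag{3.3}$$

It depends on the state only through the energy, so no self-consistency loop is needed. By detailed balance in Eq. (2.4), $\varepsilon^T_q=q\,n_{\rm B}(q,T)$ is stationary.

### B. Existence and uniqueness

Let $\|f\|_B=\sup_q(1+|q|)^8|f_q|$, and let $\|f\|_1$ be the integral of $|f|$ over the whole line. By a solution we mean a non-negative function that solves the equation for each $q$ and is bounded in $\|\cdot\|_B$ on finite time intervals.

We first regard $E$ as a fixed parameter. Then Eq. (3.2) is equivalent to

$$\varepsilon_q(\tau)=e^{-\Gamma_q\tau}\varepsilon_q(0)+q^2\int_0^\tau d\tau'\,e^{-\Gamma_q(\tau-\tau')}G_q(\tau'). \tag{3.4}$$

For $\tau\le\delta$, the kernel $q^2e^{-\Gamma_q(\tau-\tau')}$ integrates to at most $m_q=\min(\delta q^2,6/q^2)\le\sqrt{6\delta}$. In a convolution, one of the two momenta is at least $q/2$ in magnitude. This observation and a direct integration give

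$$\|f*\tilde f\|_B\le2^8\big(\|f\|_B\|\tilde f\|_1+\|\tilde f\|_B\|f\|_1\big),\qquad |(Kf)_q|\le\frac{\|f\|_B}{21(1+q)^{6}}. \tag{3.5}$$

For $\delta\le10^{-2}$ we have $m_q(1+q)^2/21\le1/2$, as one checks separately for $q\le5$ and $q\ge5$. The $K$ term in Eq. (3.4) thus has norm at most $1/2$, while the quadratic term carries a factor $\sqrt\delta$. For small $\delta$, the right side of Eq. (3.4) is a contraction on the non-negative functions with $\sup_{\tau\le\delta}\|\varepsilon\|_B\le4\|\varepsilon(0)\|_B$. This gives a local solution. The same estimate shows that any two solutions with the same initial value coincide.

The moments $M_j=\int_0^\infty q^j\varepsilon_q\,dq$ are finite for $j\le6$, and

$$\begin{aligned}\int_0^\infty q^2(\varepsilon*\varepsilon)\,dq&=4M_0M_2,&\int_0^\infty q^2K\varepsilon\,dq&=M_4/6,\\ \int_0^\infty q^4(\varepsilon*\varepsilon)\,dq&=4M_0M_4+12M_2^2,&\int_0^\infty q^4K\varepsilon\,dq&=M_6/15 .\end{aligned} \tag{3.6}$$

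The first line gives $\partial_\tau M_0=4M_2(M_0-E)$. Hence $M_0=E$ persists, and our solution solves Eq. (2.4). Conversely, a solution of Eq. (2.4) obeys the same identity with $M_0(\tau)$ in place of $E$. It therefore conserves energy and satisfies Eq. (3.4).

Energy conservation makes the first estimate in Eq. (3.5) linear: $\|\varepsilon*\varepsilon\|_B\le2^{10}E\|\varepsilon\|_B$. Choose $\delta\le10^{-2}$ such that $2^{10}E\sqrt{6\delta}\le1/4$. Then Eq. (3.4) shows that $\|\varepsilon\|_B$ grows by at most a factor of four on any interval of length $\delta$. The solution exists for all times.

On finite time intervals, $g_q$ is continuous in $\tau$ and is $O((1+q)^{-6})$. This justifies the differentiations and transforms below. It also gives $\varepsilon_q(\tau)-\varepsilon_q(0)=O(q^2)$, so $T_0$ is conserved.

### C. Uniform bounds

The second line of Eq. (3.6) and Hölder's inequality $M_2^3\le E^2M_6$ give

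$$\partial_\tau M_2=12M_2^2-\frac{M_6}{10}\le M_2^2\Big(12-\frac{M_2}{10E^2}\Big).$$

Thus $M_2\le\max\{M_2(0),120E^2\}$. We introduce a single scale characterizing the initial state,

$$\Theta=\max\Big\{\sup_q\varepsilon_q(0),\ \sqrt{M_2(0)/E},\ \sqrt{120E}\Big\}. \tag{3.7}$$

Then $M_2\le E\Theta^2$ and $M_1\le\sqrt{EM_2}\le E\Theta$.

Let $S$ be the supremum of $\varepsilon$ over all momenta and a finite time interval starting at zero. We have $G\le2ES+2E\Theta$ and $\Lambda\ge4E$. Equation (3.4) then bounds $\varepsilon_q(\tau)$ by a convex combination of $\Theta$ and $(S+\Theta)/2$, which forces $S\le\Theta$. In summary, for all times,

$$0\le\varepsilon\le\Theta,\qquad M_2\le E\Theta^2,\qquad 0\le G\le4E\Theta,\qquad |g_q|\le8E\Theta\ \ \text{for }q^2\le24E. \tag{3.8}$$

The thermal spectrum $\varepsilon^T$ obeys the same bounds.

## IV. Kinetic Equation for the Structure Function

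In this section we transform the kinetic equation to real space and show that it contracts distances between distributions.

### A. Real-space representation

We use the cosine transform $\hat f(x)=\int_0^\infty dq\,f_q\cos qx$, and write $\|\cdot\|$ for the $L^2$ norm on $q>0$. The rules we need are

$$\widehat{f*\tilde f}=2\hat f\hat{\tilde f},\qquad \widehat{Kf}=\frac{2[\hat f(0)-\hat f(x)]}{x^2},\qquad\int_0^\infty\hat f\hat{\tilde f}\,dx=\frac\pi2\int_0^\infty f\tilde f\,dq .$$

The second follows from $\int_0^p(p-q)\cos qx\,dq=(1-\cos px)/x^2$. Define

$$D(x)=\int_0^\infty dq\;q\,n_q\,(1-\cos qx)=E-\hat\varepsilon(x). \tag{4.1}$$

Up to a constant, this is the normal-ordered mean-square increment of the right-moving density over the distance $x$. Positivity of $n_q$ implies $0\le D\le2E$. Transforming Eq. (3.2), we obtain

$$\partial_\tau D=\partial_x^2\hat g,\qquad \hat g=-\tfrac16D''+\frac{2D}{x^2}+2D^2-2E^2 . \tag{4.2}$$

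The nonlinear collision integral has become local. In equilibrium $\hat g=0$ and

$$D_T(x)=E-\frac1{2x^2}+\frac{\pi^2T^2}{2\sinh^2\pi Tx}. \tag{4.3}$$

In particular, $\max\{0,E-1/(2x^2)\}\le D_T\le E$.

### B. Contraction

Consider two solutions $n,\tilde n$ of equal energy, with $n-\tilde n$ square integrable initially. Denote their differences by $\delta n$, $\delta\varepsilon$, $\delta D$ and $\delta g$. Since $\partial_\tau\delta n=q\,\delta g$ is continuous in $L^2$, the difference remains square integrable. Using $\delta\hat\varepsilon=-\delta D$, we find

$$\partial_\tau\|\delta n\|^2=2\int_0^\infty\!\delta\varepsilon\,\delta g\,dq=-\frac4\pi\int_0^\infty\! dx\Big[\frac{(\delta D')^2}{6}+2\Big(\frac1{x^2}+D+\tilde D\Big)\delta D^2\Big]. \tag{4.4}$$

Every term in the bracket is non-negative, because $D,\tilde D\ge0$. Keeping only the first gives

$$\partial_\tau\int_0^\infty(n_q-\tilde n_q)^2\,dq\le-\frac13\int_0^\infty q^4(n_q-\tilde n_q)^2\,dq . \tag{4.5}$$

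Perturbations at fixed energy are therefore never amplified in this norm, however strong the excitation.

If $T_0\ne T$, the difference $n-n_{\rm B}$ is not square integrable, so we cannot simply set $\tilde n=n_{\rm B}$. We can, however, take $\tilde n(\tau)=n(\tau+\eta)$, divide by $\eta^2$, and let $\eta\to0$. This shows that

$$I(\tau)=\|\partial_\tau n\|^2=\|qg\|^2\quad\text{is non-increasing.} \tag{4.6}$$

### C. Convex functional

Let $w=\varepsilon-\varepsilon^T$ and $h=D-D_T=-\hat w$, so that $h(0)=h(\infty)=0$. Subtracting the equilibrium equation from Eq. (4.2) gives

$$\hat g=\mathcal Lh,\qquad\mathcal L=-\tfrac16\partial_x^2+\frac2{x^2}+2(D+D_T). \tag{4.7}$$

We define

$$F=\frac2\pi\int_0^\infty dx\Big[\frac{h'^2}{12}+\frac{h^2}{x^2}+2D_Th^2+\frac23h^3\Big]. \tag{4.8}$$

The last two terms equal $\frac23(D+2D_T)h^2$, and their second derivative with respect to $h$ is $4D\ge0$. Hence $F$ is non-negative and convex on physical states. At fixed energy its variation is

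$$\delta F=\frac2\pi\int_0^\infty\hat g\,\delta h\,dx=-\int_0^\infty(\partial_\tau n_q)\,\delta n_q\,dq .$$

The kinetic equation is thus the gradient flow of $F$, and

$$\partial_\tau F=-I . \tag{4.9}$$

We need three estimates:

$$\frac{4E}3\|w\|^2\le F,\qquad\frac32F\le-\int_0^\infty g\,w\,dq,\qquad F(0)\le9E\Theta^3 . \tag{4.10}$$

The first follows from $x^{-2}+\frac43D_T\ge\frac43E$. For the second, we compare $F$ term by term with $-\int gw\,dq=\frac2\pi\int h\mathcal Lh\,dx$, using $2(D+D_T)\ge D+2D_T$.

For the third, Hardy's inequality $\int h^2/x^2\le4\int h'^2$ and $D+2D_T\le4E$ give $F\le\frac{49}{12}\|qw\|^2+\frac83E\|w\|^2$. By Eq. (3.8), $\|qw\|^2\le2E\Theta^3$ and $\|w\|^2\le2E\Theta$. The claim follows from $E\le\Theta^2/120$.

## V. Relaxation of an Arbitrary Excited State

In this section we derive three relaxation laws for every initial state admitted in Sec. II B. The first holds for all $\tau>0$:

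$$\int_0^\infty q^2\,[n_q(\tau)-n_{\rm B}(q,T)]^2\,dq\le7\,\Theta^3e^{-9E^2\tau}+\frac{75\,\Theta^2}{\sqrt{E\tau}} . \tag{5.1}$$

The second is uniform in $q$ and $\tau$:

$$\big|w_q(\tau)-e^{-\Gamma_q\tau}w_q(0)\big|\le\frac{C}{\Lambda_q\sqrt\tau}. \tag{5.2}$$

Here and below, $C$ denotes constants that depend only on $E$ and $\Theta$. The third holds for each $q>0$:

$$\lim_{\tau\to\infty}\sqrt\tau\,[n_q(\tau)-n_{\rm B}(q,T)]=\frac{3\sqrt6}{4\pi^{5/2}}\,\frac{T-T_0}{T^2}\,\partial_Tn_{\rm B}(q,T). \tag{5.3}$$

### A. Approach to equilibrium

We split the integral in the second estimate of Eq. (4.10) at a momentum $\kappa\le\sqrt{24E}$. Equation (3.8) and the Cauchy–Schwarz inequality give

$$\tfrac32F\le\|w\|\,\big(8E\Theta\sqrt\kappa+\sqrt I/\kappa\big).$$

With the first estimate of Eq. (4.10), this becomes $\sqrt{3EF}\le8E\Theta\sqrt\kappa+\sqrt I/\kappa$. We choose $\kappa=\min\{\sqrt{24E},\,3F/(256E\Theta^2)\}$. The first term on the right is then at most half of the left side, so $I\ge\frac34EF\kappa^2$. Consequently

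$$-\partial_\tau F\ge\min\Big\{18E^2F,\ \frac{F^3}{10^4E\Theta^4}\Big\}. \tag{5.4}$$

One of the two entries is the smaller during at least half of the interval $[0,\tau]$. If it is the first, we integrate $\partial_\tau\ln F$. If it is the second, we integrate $\partial_\tau F^{-2}$. Since $F$ never increases, in either case

$$F(\tau)\le F(0)\,e^{-9E^2\tau}+100\,\Theta^2\sqrt{E/\tau}. \tag{5.5}$$

Together with Eq. (4.10), this proves Eq. (5.1). Equations (4.6) and (4.9) further give

$$I(\tau)\le\frac2\tau F(\tau/2)\le C\tau^{-3/2}. \tag{5.6}$$

### B. Exponential stage

Let $\tau\ge E^{-2}$. Splitting at $\kappa=(E\tau)^{-1/2}$, we obtain

$$\sup_x|\hat g|\le\int_0^\infty|g|\,dq\le8E\Theta\kappa+\sqrt{I/\kappa}\le C\tau^{-1/2}. \tag{5.7}$$

The operator $\mathcal L$ has a positive potential and therefore obeys a maximum principle: a function $v$ with $\mathcal Lv\ge0$ cannot have a negative interior minimum. The equilibrium equation gives $\mathcal LD_T=2E^2+2DD_T\ge2E^2$.

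Consider $v=D_T\sup|\hat g|/(2E^2)\pm h$. It satisfies $\mathcal Lv\ge0$, vanishes at $x=0$, and has a non-negative limit at infinity. Hence $v\ge0$, that is,

$$\Big|\frac{D(x,\tau)}{D_T(x)}-1\Big|\le C\tau^{-1/2}\qquad\text{for all }x>0 . \tag{5.8}$$

The structure function thus thermalizes uniformly on all length scales.

To return to momentum space, we subtract the stationary version of Eq. (3.4):

$$w_q(\tau)=e^{-\Gamma_q\tau}w_q(0)+q^2\int_0^\tau d\tau'\,e^{-\Gamma_q(\tau-\tau')}r_q(\tau'),\qquad r=r^{(1)}+w*w . \tag{5.9}$$

Here $r^{(1)}=Kw+2\varepsilon^T*w$ is continuous in $q$. Its transform is $(2/x^2-4\hat\varepsilon^T)h$, so by Eq. (4.3)

$$r^{(1)}_q=\frac2\pi\int_0^\infty dx\;U(x)\,h(x)\cos qx,\qquad U(x)=\frac{2\pi^2T^2}{\sinh^2\pi Tx}. \tag{5.10}$$

The product $UD_T$ is integrable, so Eq. (5.8) gives $|r^{(1)}|\le C\tau^{-1/2}$. Equation (5.1) gives $|w*w|\le2\|w\|^2\le C\tau^{-1/2}$. For $\tau<E^{-2}$ we use $|r|\le4E\Theta$, which follows from Eq. (3.8). Thus $|r_q(\tau)|\le C\tau^{-1/2}$ for all $q$ and $\tau$.

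In Eq. (5.9), the times $\tau'>\tau/2$ contribute at most $C/(\Lambda_q\sqrt\tau)$. The times $\tau'<\tau/2$ contribute at most $Cq^2\sqrt\tau\,e^{-\Gamma_q\tau/2}$. This has the same bound, because $\Gamma_q\tau e^{-\Gamma_q\tau/2}\le1$. Equation (5.2) follows.

### C. Algebraic stage

We determine the tail in three steps.

*1. Soft modes.* Since $g=r-\Lambda w$, Eq. (5.2) gives $g_q=-\Lambda_qe^{-\Gamma_q\tau}w_q(0)+O(\tau^{-1/2})$ uniformly in $q$. Also, $w_q(0)\to T_0-T$ as $q\to0$. Substituting $q=y/\sqrt\tau$, we have

$$\sqrt\tau\,\hat g(x)=\int_0^Rdy\;g_{y/\sqrt\tau}\cos\frac{xy}{\sqrt\tau}+O(R^{-1/2}).$$

The remainder is bounded by $\sqrt\tau\,(I\sqrt\tau/R)^{1/2}\le CR^{-1/2}$, by Eq. (5.6). We let first $\tau\to\infty$ and then $R\to\infty$. Uniformly for bounded $x$,

$$\sqrt\tau\,\hat g(x)\to4E(T-T_0)\int_0^\infty e^{-4Ey^2}dy=4Eb,\qquad b=\frac{T-T_0}{4}\sqrt{\frac\pi E}. \tag{5.11}$$

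*2. Structure function.* Define

$$\mathcal L_T=-\tfrac16\partial_x^2+\frac2{x^2}+4D_T=-\tfrac16\partial_x^2+4E+U .$$

Differentiating the equilibrium equation with respect to $E$ shows that $\chi=\partial_ED_T$ solves $\mathcal L_T\chi=4E$. This function is bounded and vanishes at $x=0$.

The difference $z=\sqrt\tau\,h-b\chi$ is bounded uniformly in $x$ and $\tau\ge E^{-2}$, by Eq. (5.8). It satisfies

$$\mathcal L_Tz=\sqrt\tau\,\hat g-4Eb-2\sqrt\tau\,h^2,$$

and the right side tends to zero uniformly on bounded intervals. Since $\mathcal L_TD_T\ge2E^2$ and $\mathcal L_Tx^2>0$, the maximum principle on $[0,R]$ yields

$$|z(x)|\le\frac{D_T(x)}{2E^2}\sup_{(0,R]}|\mathcal L_Tz|+\frac{x^2}{R^2}\,|z(R)| .$$

Letting $\tau\to\infty$ and then $R\to\infty$, we find $\sqrt\tau\,h(x)\to b\chi(x)$ for every $x$.

*3. Phonon densities.* By Eq. (5.8), dominated convergence applies to Eq. (5.10). Inserting $\chi=1-\partial_E\hat\varepsilon^T$ into $\mathcal L_T\chi=4E$ shows that $U\chi$ is the cosine transform of $\Lambda\,\partial_E\varepsilon^T$. Therefore

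$$\sqrt\tau\,r^{(1)}_q\to b\,\Lambda_q\,\partial_E\varepsilon^T_q .$$

The quadratic term is negligible at fixed $q>0$. One of its two factors has momentum at least $q/2$ in magnitude. On that range the $L^2$ norm of $w$ is $O(\tau^{-1/2})$ by Eq. (5.2), while $\|w\|=O(\tau^{-1/4})$. Hence $(w*w)_q=O(\tau^{-3/4})$.

Since $\Gamma_q>0$, Eq. (5.9) now gives $\sqrt\tau\,w_q\to b\,\partial_E\varepsilon^T_q$. Using $E=\pi^2T^2/6$ and $\partial_E=3(\pi^2T)^{-1}\partial_T$, we arrive at Eq. (5.3).

### D. Excited thermal state and range of validity

Equation (5.3) has a simple interpretation. At late times the modes with $q\lesssim(E\tau)^{-1/2}$ still carry the temperature $T_0$. Relative to equilibrium they lack the energy $b/\sqrt\tau$. The other modes hold this energy in the form of a Bose distribution with a shifted temperature. This is the energy-balance picture of Refs. [6,8,11], which is here proved for the nonlinear dynamics.

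Equation (5.2) also gives

$$\sqrt\tau\,\|w\|^2\to(T-T_0)^2\sqrt{\pi/(32E)} .$$

The power of $\tau$ in the bound (5.1) is therefore optimal whenever $T_0\neq T$.

As an example, take a thermal state at temperature $T_0$ and add a bounded, rapidly decaying excess of phonons with energy $W=\int_0^\infty q\,\delta n_q\,dq$. The test state of Ref. [6] is of this type. Then $T^2=T_0^2+6W/\pi^2$, and every mode approaches its final occupation from above. The tail is independent of the position and shape of the excess, and Eq. (5.3) holds for any size of $W$.

Finally, we estimate the physical time range in which the tail can be observed. The modes that control it must satisfy $q\gg q_*$. In addition, the corrections of relative order $\xi^2T^2$ omitted from Eq. (2.4) eventually change the temperature of the assisting soft phonons. The two conditions give

$$1\ll\gamma T^4t\ll\min\{(T/q_*)^2,\ (\xi T)^{-2}\}.$$

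This window is wide under condition (2.2). At later times Andreev's law is expected to govern the softest modes [5,15], and our results do not cover that crossover.

## VI. Conclusion

We have analyzed the nonlinear phonon kinetics of a non-integrable Luttinger liquid in the regime where dispersion controls the collision integral. In real space the kinetic equation is a local gradient flow, whose functional is convex on all physical states. This structure yields a contraction law and convergence to the Bose distribution with explicit constants. It also yields both the exponential and the algebraic stage of the relaxation, including the exact amplitude of the tail. Previous descriptions of these two stages relied on linearization, scaling arguments or numerical integration.

The proofs use only that the collision weight is independent of momentum. A time-dependent weight is included by setting $\tau=\int\gamma\,dt$. Extending the contraction law to momentum-dependent weights, and in particular to self-consistent linewidths, remains open.
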